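# The exact heating border of a pulsed Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinisch and Holthaus found numerically that a bosonic Josephson junction, driven at its tunneling frequency by a Gaussian pulse, starts to produce entropy at a critical amplitude. We prove that this border exists for slow pulses and large particle number $N$, and that it lies exactly where the driving amplitude equals the mean-field interaction strength. The return probability drops there from one to zero. Below the border the entropy vanishes. In an interval above it, the entropy is asymptotically $\frac12\ln N$ for at least half of the amplitudes, and we obtain the distribution of the absorbed energy in closed form. The mechanism is a bifurcation of an exactly solvable periodic orbit. We also show that the border disappears if the pulse width is kept fixed as $N\to\infty$, and we establish a sharp border on any finite lattice whose condensate orbit loses stability by parametric resonance.

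## I. Introduction

Since the microwave experiments of Bayfield and Koch [1] it has been known that a highly excited atom can survive a smooth pulse up to some field strength and be ionized beyond it. In 2016 Heinisch and Holthaus proposed a many-body counterpart [2], building on their study of adiabatically prepared Floquet condensates [3]. They integrated the Schrödinger equation of a two-site condensate with up to $10^4$ particles. Weak pulses left almost no entropy, whereas strong pulses produced an entropy comparable to its maximum $\ln N$. They attributed this "heating border" to the onset of chaos and conjectured that it is generic. Whether it persists for very large $N$ was left open.

Later work developed adiabatic perturbation theory for Floquet states [4] and examined thermalization and coherence in the driven dimer [5,6]. An adiabatic theorem is available for the Gross-Pitaevskii equation in a slowly varying trap [7]. It is also known that mean-field instabilities deplete a driven condensate [8,9], and that instability exponents govern entropy growth for quadratic Hamiltonians [10]. To our knowledge, the border of Ref. [2] has been neither proved to exist nor located analytically.

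Our solution uses several earlier ideas. Hai, Lee, and Zhu obtained exact Floquet states in an optical lattice by cancelling the mean field against the drive [11]. Slow passage through a pitchfork bifurcation is described by the second Painlevé equation [12], whose connection formulas are due to Its and Kapaev [13]. Itin and Törmä applied these formulas to parameter sweeps in collective spin models [14]. The constant $\ln2/\pi$ and the profile $\ln|\sin\Phi|$ met below both appear in their work. Probabilistic outcomes of forward and backward sweeps were studied in Ref. [15].

In the present paper we show that such a bifurcation is hidden in the model of Ref. [2], and we control the exact $N$-particle dynamics through it. No rotating-wave approximation is made. Section II states the results for the junction and solves the mean-field problem. Section III transfers the solution to the $N$-particle level and treats larger lattices. Section IV discusses the consequences and what remains open.

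## II. Model calculations

We set $\hbar$ and the tunneling frequency $\Omega$ equal to one. With $J_x=(a_1^\dagger a_2+a_2^\dagger a_1)/2$ and $J_z=(n_1-n_2)/2$, the Hamiltonian of Ref. [2] is, up to a constant,

$$H(t)=H_0+2\mu(t)\sin(\omega t)J_z,\qquad H_0=-J_x+\frac{2\alpha}{N}J_z^2,\qquad \mu(t)=\mu_{\max}e^{-t^2/2\sigma^2}. \tag{1}$$

The scaled interaction $\alpha=N\kappa/\Omega$ is fixed. The calculations in Ref. [2] use $\alpha=0.95$ and $\omega=1$.

The system starts in the ground state $|0\rangle$ of $H_0$. Let $p_n$ be the final occupation probabilities of the eigenstates of $H_0$. We study the entropy $S=-\sum_np_n\ln p_n$, the return probability $P=p_0$, the absorbed energy $\Delta E$, and the degree of coherence $\eta=|2\langle\mathbf J\rangle/N|^2$.

We follow the motion for $|t|\le t_f$, where $t_f$ is $10\sigma\sqrt{\ln N}$ rounded up to a full driving cycle, and evaluate $\eta$ at $t_f$. For $\sigma\le N$ the omitted tails change the state by $O(N^{-40})$, which affects none of our estimates. Constants $C,c>0$ are independent of $N$ and $\sigma$. We call the pulses *slow* if

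$$\sigma/\ln N\to\infty,\qquad \ln\sigma/\ln N\to0\qquad(N\to\infty). \tag{2}$$

An example is $\sigma=(\ln N)^2$.

**Theorem 1.** *Let $\omega=1$ and $0<\alpha<3/2$.*

*(a) For each $\mu_0<\alpha$ there are constants $c_0,C$ such that*

$$1-P\le C\sigma^2N^{-1}\ln N$$

*whenever $\mu_{\max}\le\mu_0$ and $\sigma\ge c_0\ln N$. In particular, $S\to0$ for $c_0\ln N\le\sigma\le N^{1/2-\theta}$, with any fixed $\theta>0$.*

*Moreover, there is a $\mu_1>\alpha$ with the following properties. Let the pulses be slow, and let $\mu_{\max}$ be uniformly distributed on any subinterval of $(\alpha,\mu_1)$. Arrows denote convergence in probability.*

*(b) $P\to0$.*

*(c) There is a set of amplitudes, whose probability tends to $1/2$, on which $S/\ln N\to1/2$ and $\eta\to1$. Conditionally on this set,*

$$\frac{\pi\alpha\sigma}{\sqrt{2(1+2\alpha)\ln(\mu_{\max}/\alpha)}}\;\frac{\Delta E}{N} \tag{3}$$

*converges in distribution to $-\ln|\sin\Phi|$, where $\Phi$ is a uniformly distributed angle.*

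*(d) If $\alpha<3/8$, then $S/\ln N\to1/2$ and $\eta\to1$ on the complementary set as well, and there $\Delta E/N\to1$.*

Thus, for the parameters of Ref. [2], the border lies exactly at $\mu_{\max}/\Omega=0.95$. The pulse width has to grow with $N$:

**Theorem 2.** *Fix any positive $\alpha,\omega,\sigma,\mu_{\max}$. If the final mean-field energy is not a critical value of the undriven mean-field Hamiltonian, then $S/\ln N\to1/2$. This condition holds for all sufficiently small $\mu_{\max}>0$.*

*Exact periodic orbits.* For the Bloch vector $\mathbf n=(x,y,z)$, the Gross-Pitaevskii equation reads

$$\dot x=-2(\alpha z+\mu\sin\omega t)\,y,\qquad \dot y=z+2(\alpha z+\mu\sin\omega t)\,x,\qquad \dot z=-y, \tag{4}$$

with $\mathbf n(-t_f)=(1,0,0)$. The undriven energy is $N\mathcal E/2$, where $\mathcal E=-x+\alpha z^2$. It obeys

$$\dot{\mathcal E}=2\mu y\sin\omega t,\qquad y^2\le2(1+\mathcal E). \tag{5}$$

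We write $F(t,t')$ for the linearized flow along the trajectory, and $L$ for the largest value of $\|F(t,t')\|$ in the time interval considered.

For the rest of this section let $\omega=1$. Put $s=t/\sigma$, $m=\mu/\alpha$, $v+iw=(y+iz)e^{it}$, and $\zeta=v+iw-m$. Then Eq. (4) becomes exactly

$$\dot v=x\,\partial_wK,\qquad \dot w=-x\,\partial_vK,\qquad K=\alpha\,[\operatorname{Im}(\zeta e^{-it})]^2. \tag{6}$$

For constant $m<1$ this $\pi$-periodic system has two stationary points,

$$\mathcal B_\pm:\qquad \zeta=0,\qquad x=\pm\sqrt{1-m^2}.$$

On them the drive cancels the interaction. The branch $\mathcal B_+$ emerges from the ground state.

For constant $m$ the variables $Y+iZ=\zeta e^{-it}$ satisfy $\dot Y=(1+2\alpha x)Z$ and $\dot Z=-Y$. Hence the Floquet frequencies of the two branches are

$$\nu=\Big(1\pm2\sqrt{\alpha^2-\mu^2}\Big)^{1/2}, \tag{7}$$

and the time-$\pi$ map of Eq. (6) has the multipliers $e^{\pm i\pi(\nu-1)}$. For $\alpha<3/2$ we have $1<\nu<2$ on all of $\mathcal B_+$.

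*Below the border.* Quantum fluctuations have size $N^{-1/2}$, so the trajectory must be controlled to better than this. We use an iteration in the manner of Neishtadt [16].

**Lemma 1.** *Consider an analytic system with periodic forcing of amplitude $\mu$. Suppose that its period map has a branch of fixed points $X(\mu)$, $0\le\mu\le\mu_0$, none of which has the multiplier $1$. For a Gaussian pulse with $\mu_{\max}\le\mu_0$, let $f(\cdot,s)$ be the map over the period starting at $s$, and let $\delta$ be the period divided by $\sigma$. For small $\delta$ there is a curve $X_*(s)$ with*

$$|X_*(s)-X(\mu(s))|\le C\delta e^{-s^2/4},\qquad |f(X_*(s),s)-X_*(s+\delta)|\le Ce^{-c/\delta}.$$

*Proof.* Let $X_0(s)$ be the fixed point of $f(\cdot,s)$ near the branch, and define

$$f(X_{k+1}(s),s)-X_{k+1}(s)=X_k(s+\delta)-X_k(s).$$

Work on a complex disc of small fixed radius about a real point $s_0$. The implicit function theorem gives $X_{k+1}$ as an analytic function of the right-hand side, with a uniform Lipschitz constant $\ell$. On the disc, both $X_0-X(\mu(s))$ and $X_1-X_0$ are $O(\delta e^{-s_0^2/4})$.

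By Cauchy's estimate, shrinking the radius by $(2\ell+1)\delta$ gives $\sup|X_{k+1}-X_k|\le\frac12\sup|X_k-X_{k-1}|$. We can therefore iterate $k=\lfloor c/\delta\rfloor$ times, and $X_*=X_k$ has defect $O(2^{-k})$. The construction does not depend on $s_0$. ∎

For $\sigma\ge c_0\ln N$ the defect is below $N^{-10}$. Suppose that there are at most $N$ steps, and that all products of consecutive Jacobians along $X_*$ have norm at most $N^{1/2}$. Then the discrete Gronwall inequality shows that the true trajectory and its linearized flow agree with those along $X_*$ up to $O(N^{-5})$.

Now let $\mu_0<\alpha$. Apply Lemma 1 to the pair consisting of a point near $\mathcal B_+$ and the slope of a complex tangent line. The Jacobian acts on this slope by a real Möbius transformation. For frozen $\mu$, this transformation has a fixed point in the upper half-plane, with multiplier $e^{\pm2\pi i(\nu-1)}\neq1$. So the lemma applies.

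Real Möbius transformations are isometries of the hyperbolic plane, so the defects of the slope merely add up. Every product of Jacobians therefore maps a point of a fixed compact set to a point near that set, and is bounded. At the end of the pulse the slope is back at its initial value. We conclude that, for $c_0\ln N\le\sigma\le\sqrt N$,

$$L\le C,\qquad \mathbf n(t_f)=(1,0,0)+O(N^{-5}),\qquad F(t_f,-t_f)=F_0+O(N^{-5}), \tag{8}$$

where $F_0$ belongs to the linearized undriven flow at the ground state.

*The bifurcation.* Introduce canonical coordinates $(q,p)$ by $p=-w$ and $v+ix=\sqrt{1-p^2}\,e^{iq}$. Give $q$ weight one, and $p$ and $\ln m$ weight two. Up to terms of weight six,

$$K=\alpha\big[p\cos t-\tfrac12(q^2+2\ln m)\sin t\big]^2,$$

and its time average is

$$\bar K=\frac\alpha2p^2+\frac\alpha8(q^2+2\ln m)^2. \tag{9}$$

The two wells $\mathcal B_\pm$ thus merge into one at $m=1$.

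Let $r=\min\{1,|2\ln m|^{1/2}\}$. For small $r$, in the variables $q/r$ and $p/r^2$, the exact vector field is $r$ times a periodic field that is analytic in $r$. The implicit function theorem therefore continues the minimum of Eq. (9), for $m$ slightly above $1$, to an exact elliptic periodic orbit $\mathcal B_0$. Its Floquet frequency is analytic in $r$, with $\nu=\alpha r/\sqrt2+O(r^2)$. We choose $\mu_1$ so close to $\alpha$ that this branch exists and $4\nu<1$ on it.

For $\mu_{\max}>\alpha$ the pulse crosses $m=1$ at $s=\mp s_c$, where $s_c=\sqrt{2\ln(\mu_{\max}/\alpha)}$. It suffices to consider compact subintervals of $(\alpha,\mu_1)$, on which all estimates are uniform. Away from the crossings the small parameter is $\epsilon=1/(\sigma r^3)$.

**Lemma 2.** *Consider $\mathcal B_+$, $\mathcal B_0$, or a part of $\mathcal B_-$ on which $\nu$ exceeds a constant larger than $1/2$. Near the branch there is a canonical complex coordinate $a$ such that $A=\sqrt\sigma\,a$ obeys*

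$$i\dot A=\Big[\nu+\frac{c_1|A|^2+c_2}{\sigma r^2}\Big]A+\frac{\epsilon^{1/2}}{\sigma r^2}R(A,t) \tag{10}$$

*for bounded $A$ and small $\epsilon$. Here $R$ and its first derivatives in $A,\bar A$ are bounded. The coefficients $c_{1,2}(s,s_c)$ are real and bounded, with derivatives $O(r^{-2})$. Up to $O(\epsilon^{1/2})$, $A$ is $\sqrt\sigma$ times the normal coordinate of the frozen linearized motion.*

*Proof.* We first bring the Hamiltonian to the form

$$\nu|a|^2+K_{\ge3}(a,t;m)+\dot m\,G(a,t;m). \tag{11}$$

Here $K_{\ge3}$ vanishes to third order, and $G$ arises from the $m$-dependence of the coordinates. On $\mathcal B_0$ this is done by centering on the orbit and applying the linear Floquet transformation.

On $\mathcal B_\pm$ we use the radial map

$$\beta=\zeta\,\Big[2\int_0^1\frac{\tau\,d\tau}{|x(\tau\zeta)|}\Big]^{1/2},\qquad x(\zeta)^2=1-|m+\zeta|^2 .$$

Integration in polar coordinates shows that it takes the area form $dv\,dw/|x|$ to the standard one. Its inverse is $\zeta=\beta\,g(\beta)$, with $g$ real, analytic, and $g(0)^2=|x(0)|$. In terms of $b=e^{-it}\beta$, the frozen Hamiltonian is

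$$\tfrac12|b|^2\pm\alpha\,g(e^{it}b)^2(\operatorname{Im}b)^2 .$$

A squeeze depending only on $m$ now gives Eq. (11). Count $a$ as order one and $\dot m$ as order two. By construction, a term of order $j$ then contains only harmonics $e^{ilt}$ with $|l|\le j-2$ and $l\equiv j\pmod2$. Poisson brackets preserve this property.

To obtain uniform bounds near a time at which $r=r_0$, put $a=r_0^{3/2}\tilde a$. Measure $q$ and $x$ in units of $r_0$, and $p$, $\zeta$, and $m-1$ in units of $r_0^2$. All the above coordinate changes are then analytic on domains of fixed size, with bounds independent of $r_0$. The Hamiltonian for $\tilde a$ is $\nu|\tilde a|^2+r_0(\tilde K_{\ge3}+\epsilon\tilde G)$, with bounded analytic $\tilde K_{\ge3}$ and $\tilde G$.

Remove the nonresonant terms of orders three and four by two Lie transformations. These are defined without reference to $r_0$. Their divisors are $k\nu+l$ with $|k|\le4$ and $(k,l)\ne(0,0)$.

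- On $\mathcal B_0$ the divisors have modulus at least $cr$, because $cr\le\nu<1/4$.
- On $\mathcal B_\pm$ they are, up to sign, $\nu\pm1$, $3\nu\pm1$, $2$, $2\nu$, $4\nu$, $2\nu\pm2$, and $4\nu\pm2$. These also have modulus at least $cr$, by Eq. (7) and $\nu>1/2$.

The factor $r_0$ compensates the divisors, so the generating functions have bounded coefficients. Their slow time dependence contributes only at order five.

Apart from constants, the surviving terms are $|\tilde a|^4$ and $\epsilon|\tilde a|^2$, with real coefficients $O(r_0)$. The remainder is $r_0$ times terms of order at least five. Substituting $\tilde a=(\sigma r_0^3)^{-1/2}A$ gives Eq. (10). Cauchy's estimate gives the bounds on derivatives. ∎

The restriction on harmonics matters for $\alpha=0.95$. In that case the pulse passes through $\nu=5/3$ and $\nu=3/2$, where resonant cubic and quartic terms could otherwise have occurred.

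*The two crossings.* Near either crossing set

$$\lambda=(\alpha^2s_c/\sigma)^{1/3},\qquad \xi=\lambda(|t|-\sigma s_c),\qquad q=\frac{2\lambda}{\alpha}W,\qquad p=\operatorname{sgn}(t)\,\frac{2\lambda^2}{\alpha^2}W' .$$

In these variables the vector field is $\lambda$ times a field that is periodic in the fast time. One near-identity averaging transformation turns the equations of motion into

$$W''=\xi W-2W^3, \tag{12}$$

with errors $O(\lambda\Xi^C)$ as long as $|\xi|,|W|,|W'|\le\Xi$.

We use the following result [13]. Every nonzero real solution of Eq. (12) satisfies

$$W=d\,|\xi|^{-1/4}\Big[\sin\big(\tfrac23|\xi|^{3/2}+\tfrac34d^2\ln|\xi|+\phi\big)+o(1)\Big]\qquad(\xi\to-\infty),$$

and is determined by $d>0$ and $\phi$. Define

$$\Phi=\tfrac32d^2\ln2-\tfrac\pi4-\arg\Gamma(id^2/2)-\phi,\qquad \varpi=(e^{\pi d^2}-1)^{1/2}e^{i\Phi}.$$

If $\sin\Phi=0$, then $W$ decays as $\xi\to+\infty$. Otherwise it oscillates about $\pm\sqrt{\xi/2}$, the well being determined by the sign of $\sin\Phi$. The amplitude is $(\rho+o(1))(2\xi)^{-1/4}$, where

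$$\rho^2=\frac1\pi\ln\frac{1+|\varpi|^2}{2|\operatorname{Im}\varpi|}. \tag{13}$$

The harmonic action $I$ of $(W,W')$ about the relevant equilibrium therefore tends to $d^2/2$ and $\rho^2/2$ at the two ends. Our scalings give

$$|A|=(4s_cI/\alpha)^{1/2}+O(|\xi|^{-3/4})+O(\lambda\Xi^C). \tag{14}$$

On $\mathcal B_0$ the phases correspond with the same accuracy, provided $I$ is bounded away from zero. Lemma 2 also holds for Eq. (12) itself, by the same proof without the fast time.

Fix a large number $B$. Near a crossing, $\epsilon$ is of order $|\xi|^{-3/2}$. Over the regions $|\xi|\ge B$ we thus have

$$\int\frac{\epsilon^{1/2}dt}{\sigma r^2}\le C\Big(B^{-3/4}+\sqrt{\tfrac{\ln N}{\sigma}}\Big),\qquad \int\frac{dt}{\sigma r^2}\le C\big(\ln\sigma+\sqrt{\ln N}\big). \tag{15}$$

By Eq. (10), the first integral bounds the change of $|A|$. The second bounds the logarithm of the norm of the linearized flow. The regions $|\xi|\le B$ and the changes of coordinates cost only powers of $\sigma$. For slow pulses it follows that $L=N^{o(1)}$, provided $A$ is bounded on entering each region $|\xi|\ge B$.

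*Step 1: the first crossing.* By Eq. (5), the distance from $\mathcal B_+$ is smaller than any power of $1/\sigma$ for $s\le-\ln\sigma$. Integrating Eq. (10) from there, or from $-t_f$ if that is later, gives

$$|A|\le C(\xi^{-3/4}+\sigma^{-1/2}\ln\sigma)$$

on the leading edge. Every limit of $W$ as $N\to\infty$ therefore solves Eq. (12), lies in the positive well, and has $\rho=0$. By Eq. (13) there is exactly one such solution $W_*$. It has $|\varpi|=1$, that is, $d^2=\ln2/\pi$. In particular, $A$ stays bounded up to the second crossing.

We also need a rate of convergence. Take $\Xi=\sigma^\gamma$ with small $\gamma>0$. By Eq. (10), the linearized flow in the variables $(W,W')$ is $O(\Xi^C)$ on $|\xi|\le\Xi$. Duhamel's formula then shows that the solution of Eq. (12) with the same data at $\xi=\Xi$ stays within $O(\lambda\Xi^{C'})$ of the true trajectory on this interval. Choose $\gamma$ so small that this error is below $\Xi^{-2}$.

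This comparison solution has $\rho=O(\Xi^{-3/4})$. Since Eq. (13) implies $e^{\pi\rho^2}\ge\cosh\ln|\varpi|$, it has $d^2=\ln2/\pi+O(\Xi^{-3/4})$. Consequently, between the crossings,

$$|A|^2=A_*^2+O\big(|\xi|^{-3/4}+\sigma^{-3\gamma/4}\big),\qquad A_*^2=\frac{2s_c\ln2}{\pi\alpha}. \tag{16}$$

*Step 2: the accumulated phase.* Insert Eq. (16) into Eq. (10). Between the two times at which $\xi=-B$, the phase of $A$ decreases by

$$\sigma\Theta(s_c)+\Psi(s_c)-\tfrac43B^{3/2}+O(B^{-3/4})+o(1).$$

Here

$$\Theta=\int_{-s_c}^{s_c}\nu\,ds=\frac{\pi\alpha}{2\sqrt2}\,s_c^2+O(s_c^3),\qquad \Psi=\int_{\xi\le-B}\frac{c_1A_*^2+c_2}{r^2}\,ds. \tag{17}$$

The last error term in Eq. (16) contributes only $O(\sigma^{-3\gamma/4}\ln\sigma)$.

The function $\Theta$ is analytic in $s_c$, so $\Theta'>0$ after decreasing $\mu_1$ if necessary. Lemma 2 gives $\Psi'=O(\sigma^{2/3})$. On each $s_c$-interval of length $2\pi/(\sigma\Theta')$, the angle $\sigma\Theta+\Psi$ therefore goes once around the circle at an asymptotically constant rate. Hence it is asymptotically uniformly distributed.

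*Step 3: the second crossing.* The data $(W,W')$ at $\xi=-B$ are bounded, so their distributions have limit points. Each limit point is a distribution on solutions of Eq. (12). Letting $B\to\infty$ in Steps 1 and 2 shows that these solutions have $d^2=\ln2/\pi$ and uniformly distributed $\phi$. This determines the limit.

The symmetry $W\to-W$ exchanges the wells and preserves $\rho$. Each well is therefore chosen with probability $1/2$, and in each

$$\rho^2=-\pi^{-1}\ln|\sin\Phi|,$$

which is almost surely finite and positive. Outside a set of amplitudes of arbitrarily small probability, $|A|$ thus lies between two positive constants at $\xi=B$, for $B$ as large as we please. We can then apply Eq. (15) up to $t_f$ on $\mathcal B_+$. If $\alpha<3/8$ we can do so on $\mathcal B_-$ as well, because there $\nu\ge\sqrt{1-2\alpha}>1/2$. In these cases

$$L=N^{o(1)},\qquad \frac{\pi\alpha}{2s_c}|A(t_f)|^2\ \to\ -\ln|\sin\Phi|\quad\text{in distribution}. \tag{18}$$

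## III. The mean-field to $N$-particle correspondence

We formulate the correspondence for any fixed number $M\ge2$ of sites:

$$H(t)=\sum_{j,k}\big[T_{jk}+\mu(t)\sin(\omega t)V_{jk}\big]a_j^\dagger a_k+\frac\alpha N\sum_jn_j^2 . \tag{19}$$

The matrix $T$ is real and symmetric, its off-diagonal entries are nonpositive and connect all sites, and $V$ is Hermitian. Up to a constant, Eq. (1) is a special case.

The Gross-Pitaevskii equation is $i\dot u=h(t)u$, with

$$h=T+\mu\sin(\omega t)V+2\alpha\operatorname{diag}(|u_j|^2).$$

It starts from a normalized positive minimizer $u_0$ of the undriven energy. We regard it as a flow on projective space, and define $F$ and $L$ as before.

Up to a multiple of the identity,

$$H(t)=\sum_{j,k}h_{jk}a_j^\dagger a_k+\alpha\sum_jD_j^2,\qquad D_j=\frac{n_j-N|u_j|^2}{\sqrt N}. \tag{20}$$

Let $\mathcal N$ count the particles outside the condensate orbital. By the Perron-Frobenius theorem, $u_0$ is the simple ground state of the undriven $h$. After a shift of the energy, Eq. (20) therefore gives

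$$c\,\mathcal N\le H_0\le C(1+\mathcal N). \tag{21}$$

The next lemma is the Bogoliubov approximation of Refs. [17,18]. We include the proof because we need its error in terms of $L$.

**Lemma 3.** *Let $\varphi(t)$ be the Gaussian state obtained by transporting the Bogoliubov ground state with $F(t,-t_f)$. Let $\chi(t)$ be the $N$-particle state with condensate orbital $u(t)$ and excitations $\varphi(t)$, restricted to $\mathcal N\le N$. With a suitable phase,*

$$\|\psi(t)-\chi(t)\|\le C(1+t+t_f)L^4/\sqrt N. \tag{22}$$

*This also holds for free evolution after $t_f$. For the junction (1),*

$$\|(J_k-\tfrac N2n_k)\chi\|+\|(H_0-\tfrac N2\mathcal E)\chi\|\le CL\sqrt N, \tag{23}$$

*where $n_k$, $k=x,y,z$, are the components of $\mathbf n(t)$.*

*Proof.* Pass to the frame generated by $h(t)$. This removes the first term of Eq. (20) and keeps the condensate orbital fixed. Label states by the occupations of the other $M-1$ modes $b_k$, so that $a_0^\dagger a_k=(N-\mathcal N)_+^{1/2}b_k$. With this convention the operators extend to the full oscillator space and leave the subspace $\mathcal N\le N$ invariant.

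Then $D_j=D_j^0+R_j$, where $D_j^0$ is linear in $b,b^\dagger$. The remainder changes $\mathcal N$ by at most one and is bounded by $C(1+\mathcal N)/\sqrt N$. The operator $\alpha\sum_j(D_j^0)^2$ is the quantized Hessian of the mean-field Hamiltonian in this frame, so it generates $\varphi(t)$.

The residual in the Schrödinger equation is at most $CN^{-1/2}\|(1+\mathcal N)^2\varphi\|$. Since the Heisenberg operators evolve linearly with $F$, this is $O(L^4/\sqrt N)$. Duhamel's formula gives Eq. (22), once it holds initially.

The same expansion shows that $\chi(-t_f)$ is an approximate eigenvector of $H_0$, with error $O(N^{-1/2})$. By Eq. (21), eigenvectors of bounded energy form a precompact set, and their limits are Bogoliubov eigenvectors. The first excited level of $H_0$ thus stays a fixed distance above the Bogoliubov ground-state energy. Hence $\||0\rangle-\chi(-t_f)\|=O(N^{-1/2})$.

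The first bound in Eq. (23) follows from $\|(1+\mathcal N)^{1/2}\varphi\|\le CL$. The second follows from the first by factoring $J_z^2-(Nz/2)^2$. ∎

To bound the entropy from below, we use a criterion that requires no knowledge of the eigenstates.

**Lemma 4.** *Suppose that $\|e^{-iH_0t}\psi-\chi_t\|\le\theta$ for $0\le t\le t_0$, and that*

$$t_0^{-2}\int_0^{t_0}\!\!\int_0^{t_0}|\langle\chi_t|\chi_{t'}\rangle|\,dt\,dt'\le1/Q,\qquad Q\ge4.$$

*Then $S\ge(1-4\theta^2)\ln(Q/4)$.*

*Proof.* The vector $\bar\psi=t_0^{-1}\int e^{iH_0t}\chi_t\,dt$ is within $\theta$ of $\psi$. For every eigenstate,

$$|\langle n|\bar\psi\rangle|^2\le\Big\|t_0^{-1}\!\int e^{iE_nt}\chi_t\,dt\Big\|^2\le1/Q .$$

If $p_n>4/Q$, then $p_n\le4|\langle n|\psi-\bar\psi\rangle|^2$. Such levels have total weight at most $4\theta^2$. All other levels have $-\ln p_n\ge\ln(Q/4)$. ∎

**Lemma 5.** *For the junction (1), let $L$ and $t_f$ be $N^{o(1)}$, and let the speed of the undriven flow at $\mathbf n(t_f)$ be $N^{-o(1)}$. Suppose that $\mathcal E_f=\mathcal E(\mathbf n(t_f))$ tends to a regular value, or to a nondegenerate global extremum, of $\mathcal E$. Then*

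$$S/\ln N\to\tfrac12,\qquad \eta\to1,\qquad \Delta E=\tfrac N2(1+\mathcal E_f)+O(N^{1/2+o(1)}).$$

*Proof.* The last two claims follow from Eqs. (22) and (23).

Let $\chi$ and $\chi'$ satisfy Eq. (23), with Bloch vectors $\mathbf n$ and $\mathbf n'$. The matrix element of the component of $\mathbf J$ along $\mathbf n-\mathbf n'$ gives

$$|\langle\chi|\chi'\rangle|\le\frac{CL}{\sqrt N\,|\mathbf n-\mathbf n'|}. \tag{24}$$

During a sufficiently short fixed interval of free evolution, $|\mathbf n(t)-\mathbf n(t')|\ge N^{-o(1)}|t-t'|$. The overlaps are also bounded by one. Lemma 4 thus applies with $\theta\to0$ and $Q=N^{1/2-o(1)}$, which proves the lower bound on $S$.

For the upper bound, let $\Pi$ project onto the levels within $D=N^{1/2+\theta}$ of $N\mathcal E_f/2$, for fixed $\theta>0$. By Lemma 3 these levels carry weight $1-o(1)$. Spin coherent states resolve the identity and have energy width $O(\sqrt N)$. Chebyshev's inequality therefore gives

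$$\operatorname{tr}\Pi\le CN\int d\mathbf n\,\min\Big\{1,\frac{D^2}{N^2(\mathcal E(\mathbf n)-\mathcal E_f)^2}\Big\}\le CD .$$

The last step uses that the set $|\mathcal E-\mathcal E_f|\le\tau$ has area at most $C\tau$. Hence $S\le\ln D+o(\ln N)$, and $\theta$ was arbitrary. ∎

*Proof of Theorem 1.* (a) We may assume $\sigma\le\sqrt N$. By Eq. (8), the states $\chi(t_f)$ and $\chi(-t_f)$ agree up to a phase and an error $O(N^{-4})$. Equation (22) then gives $1-P\le Ct_f^2/N$. The statement on $S$ follows from

$$S\le-P\ln P+(1-P)\ln\frac{N}{1-P}.$$

(b) Let $\mathcal T$ be complex conjugation in the occupation basis, combined with the exchange of the two sites. It reverses $J_z$, preserves $J_x$ and $J_y$, and maps $H(t)$ to $H(-t)$. With $t_c=\sigma s_c$, this gives

$$P=|\langle\mathcal T\psi(-t_c)|\psi(t_c)\rangle|^2 .$$

Up to $t_c$ we have $L=N^{o(1)}$, so Lemma 3 applies to both states.

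The centers of the two states are described by $W_*$ and by the solution at the second crossing, both at $\xi=0$. By Step 3 these solutions almost surely differ. As $\lambda^2\gg1/\sigma$, the two Bloch vectors are at least $1/\sigma$ apart, with probability tending to one. Equation (24) gives $P\to0$. This argument is independent of what happens after $t_c$.

(c) Take the amplitudes for which the trajectory leaves along $\mathcal B_+$. Then

$$1+\mathcal E_f=\sqrt{1+2\alpha}\,|A(t_f)|^2\,\sigma^{-1}(1+o(1)),$$

and the final speed is of order $\sigma^{-1/2}$. Equation (18) and Lemma 5 give all the claims.

(d) On $\mathcal B_-$ the same argument applies near $\mathbf n=(-1,0,0)$. For $\alpha<1/2$ this point is the nondegenerate maximum $\mathcal E=1$. ∎

*Proof of Theorem 2.* For fixed $\sigma$, Gronwall's inequality gives $L\le e^{Ct_f}=N^{o(1)}$. The Gaussian tails decay faster than any exponential. By Eq. (5), the trajectory therefore converges on bounded time intervals as $t_f\to\infty$, and $\mathcal E_f$ has a limit $\mathcal E_\infty$. If this is a regular value, Lemma 5 applies.

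For weak driving, Eq. (4) reduces to $\ddot z+\nu_0^2z=-2\mu\sin\omega t$, with $\nu_0=\sqrt{1+2\alpha}$. The error in the trajectory is $O(\mu_{\max}^2e^{C|t|})$. Integrating Eq. (5) gives

$$1+\mathcal E_\infty=\pi\sigma^2\mu_{\max}^2\Big[e^{-\sigma^2(\nu_0-\omega)^2/2}-e^{-\sigma^2(\nu_0+\omega)^2/2}\Big]^2+O(\mu_{\max}^3),$$

where the constants may depend on $\sigma$. For small $\mu_{\max}>0$ this is small and positive, so $\mathcal E_\infty$ is a regular value. ∎

*Larger lattices.* Consider now the model (19) at any frequency. For constant $\mu$, continue $u_0$ as a fixed point of the mean-field period map. Let $\mu_c$ be the infimum of the amplitudes at which a multiplier lies off the unit circle. We assume that the branch reaches a finite $\mu_c>0$, and that no multiplier equals $1$ for $0\le\mu\le\mu_c$.

This is the situation of an ordinary parametric resonance (cf. Ref. [9]). It occurs, for example, on a ring with $V=T$, when $\omega$ is slightly detuned from twice the largest Bogoliubov frequency.

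Let $\Sigma(\mu)$ be the sum of the positive Floquet exponents, and put $\Lambda=\int\Sigma(\mu(t))\,dt$.

**Theorem 3.** *Under these assumptions there are $\mu_1>\mu_c$ and $c_0$ with the following property. Fix $\mu_{\max}\le\mu_1$ and $c\ge c_0$, and let $\sigma=c\ln N$. If $\Lambda\le\frac1{10}\ln N$, then*

$$\frac{\Lambda}{M-1}-o(\ln N)\le S\le2(M-1)\Lambda+o(\ln N).$$

*Thus $S/\ln N\to0$ for $\mu_{\max}\le\mu_c$, whereas $\liminf S/\ln N>0$ for every amplitude in an interval directly above $\mu_c$.*

*Proof.* The branch continues analytically past $\mu_c$, and its multipliers have Puiseux expansions there. We can therefore choose $\mu_1$ such that Lemma 1 applies up to $\mu_1$, and such that the number $k$ of expanding multipliers is constant on $(\mu_c,\mu_1]$. Here $1\le k\le M-1$. The Jacobians along $X_*$ differ from the frozen ones by $O(1/\sigma)$.

We first bound their products from above. In normal-mode coordinates the undriven Jacobian is orthogonal. The tails $|s|>s_1$ thus contribute a factor of at most $\exp(C\sigma\int_{s_1}^\infty e^{-s^2/4}ds)$. Divide the remaining steps into blocks of fixed length $j$. By Schur triangularization, the $j$th power of a frozen Jacobian has norm at most $Cj^{2M}e^{2\pi j\Sigma/\omega}$. Letting $\sigma$, then $j$, and then $s_1$ tend to infinity, we find that every partial product is bounded by $\exp[\int\Sigma\,dt+o(\sigma)]$.

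For a lower bound, consider the times at which $\mu(t)\ge\mu_c+\theta$. There the $k$th exterior power of the frozen Jacobian has a simple dominant eigenvalue of modulus $e^{2\pi\Sigma/\omega}$, with a uniform gap. A cone of aperture $C/\sigma$ about its eigendirection is preserved from step to step. So the product over this interval has norm at least $\exp[k^{-1}\int\Sigma\,dt-O(1)]$.

The remaining factors are symplectic, so their inverses obey the same upper bound as they do. Letting $\theta\to0$, and using the remark after Lemma 1, we obtain

$$L\le e^{\Lambda+o(\ln N)},\qquad L_f:=\|F(t_f,-t_f)\|\ge e^{\Lambda/(M-1)-o(\ln N)}.$$

Moreover, the orbital returns to $u_0$ up to a phase and an error $O(N^{-5})$.

The error in Eq. (22) is at most $N^{-1/10+o(1)}$. The final state is thus close to a centered Gaussian $\varphi$ with $\langle\mathcal N\rangle\le CL^2$. By Eq. (21), all but $o(1)$ of its weight lies below the energy $E=L^2\ln N$. By Eq. (21) and the min-max principle, there are at most $CE^{M-1}$ such levels. This proves the upper bound on $S$.

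For the lower bound, write $F=F(t_f,-t_f)$, and let $O_t$ be the undriven linear flow, with Bogoliubov frequencies $\nu_j>0$. Choose unit vectors $e,f$ with $Fe=L_ff$. The symplectic product of $e$ and $F^{-1}O_tFe$ has modulus

$$L_f^2\sum_j|f_j|^2\sin\nu_jt\ \ge\ cL_f^2t$$

for small $t>0$. Hence $\|F^{-1}O_tF\|\ge cL_f^2t$.

A Bogoliubov transformation with singular values $e^{\pm r_j}$ has a vacuum expectation value of modulus $\prod_j(\cosh r_j)^{-1/2}$. The overlap of $\varphi$ with its freely evolved version is therefore at most $C/(L_f\sqrt t)$. Lemma 4, with $Q=L_f/C$, completes the proof. ∎

## IV. Discussion

At the frequency and interaction strength used in Ref. [2], the heating border survives the limit of large $N$. In physical units it lies at $\mu_{\max}=N\kappa$. The reason is simple. The condensate cancels the drive by developing a population imbalance of relative amplitude $\mu/(N\kappa)$, and it cannot do so once this ratio exceeds one.

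Our results also modify the picture proposed in Ref. [2]. The location of the border is fixed by a bifurcation, and chaos is not needed to produce it. Crossing the border need not give maximal entropy or destroy the condensate: for at least half of the amplitudes just above it, the entropy is half its maximum and the coherence tends to one. The outcome alternates between the two wells as the amplitude increases. By Eq. (17), successive switches near the border are about $\sqrt2/(\alpha\sigma)$ apart in $\ln\mu_{\max}$, so a coarse scan of this regular pattern would look erratic.

The theorems are asymptotic, and their constants, including $\mu_1$, are not explicit. They make no quantitative statement about the values near $0.85$ reported for $N\le1000$ [2,3]. Finite-size shifts are to be expected. As a rough estimate, a well of Eq. (9) holds $Nr^3/(3\sqrt2\pi)$ states, which is less than one for $N=100$ and $\mu=0.85$.

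Two questions remain open. First, for $\alpha\ge3/8$, which includes $\alpha=0.95$, we have not determined the entropy for the half of the amplitudes that lead to $\mathcal B_-$. We have shown only that the condensate does not return. For $\alpha>1/2$, Eq. (7) shows that this branch becomes unstable on the trailing edge, and this is a natural place for the chaotic heating envisaged in Ref. [2]. Second, Theorem 3 supports the conjectured generality of the border for finitely many modes only. A continuous anharmonic trap, with infinitely many resonances, lies beyond the present method.
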